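# A short proof of Kus's fusion flag theorem for $\mathfrak{osp}(1,2n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kus gave defining relations for fusion products of the $\mathfrak{osp}(1,2n)$-modules $V(m_j\delta_1)$, and showed that these fusion products are filtered by fusion products of $\mathfrak{sp}_{2n}$-modules. We give a short, self-contained proof of both statements. It rests on one inclusion between spaces of polynomials, obtained by expanding a complete symmetric polynomial in its last variable. No earlier theorem about fusion products, Weyl modules or PBW degenerations is used.

## 1. Introduction

### 1.1. Notation

Let $\mathfrak g=\mathfrak{osp}(1,2n)$ over $\mathbb C$, with even part $\mathfrak g_0=\mathfrak{sp}_{2n}$ and Cartan subalgebra $\mathfrak h$. The positive even roots are $\delta_i\pm\delta_j$ ($i<j$) and $2\delta_i$. The positive odd roots are the $\delta_i$. We write $x^\pm_\alpha$ for root vectors. For a positive even root $\alpha$ with coroot $\alpha^\vee$, put $\epsilon_\alpha=\delta_1(\alpha^\vee)\in\{0,1\}$.

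Throughout, $\mathfrak a$ is either $\mathfrak g$ or $\mathfrak g_0$, and $\mathfrak n^+$ is the sum of its positive root spaces. For $x\in\mathfrak a$ put $x_i=x\otimes t^i\in\mathfrak a[t]$. Tensor products, permutations of tensor factors and symmetric powers follow the Koszul sign rule.

Let $m=(m_1\ge\dots\ge m_k\ge0)$ be a partition with sum $|m|$, and fix distinct $z_1,\dots,z_k\in\mathbb C$. Let $V_{\mathfrak a}(\lambda)$ be the irreducible $\mathfrak a$-module of highest weight $\lambda$. On $\bigotimes_jV_{\mathfrak a}(m_j\delta_1)$ let $x_i$ act as $\sum_jz_j^ix^{[j]}$, where $x^{[j]}$ is $x$ acting in the $j$-th factor. By Lagrange interpolation, the product $v_\otimes$ of the highest weight vectors generates this $\mathfrak a[t]$-module. The $t$-degree on $U(\mathfrak a[t])$ therefore filters it. The associated graded module is the *fusion product* of Feigin and Loktev [FL],
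$$\operatorname{Fus}_{\mathfrak a}(m)=V_{\mathfrak a}(m_1\delta_1)*\dots*V_{\mathfrak a}(m_k\delta_1).$$

The local Weyl module $W_{\mathfrak a}(|m|\delta_1)$ is generated by a vector $w$ with relations
$$\mathfrak n^+[t]w=0,\qquad(\mathfrak h\otimes t\mathbb C[t])w=0,\qquad w\text{ has weight }|m|\delta_1,\qquad(x_\alpha^-)^{\epsilon_\alpha|m|+1}w=0,$$
where $\alpha$ runs over the positive even roots. For even $x$ put
$${}_px(r,s)=\frac1{r!}\sum_{\substack{i_1+\dots+i_r=s\\ i_1,\dots,i_r\ge p}}x_{i_1}\cdots x_{i_r},\qquad x(r,s)={}_0x(r,s).$$
These are the elements written with divided powers in [CV, Ku]. Let $K_{\mathfrak a}(m)$ be the submodule generated by the vectors
$${}_px_\alpha^-(r,s)\,w,\qquad\alpha\text{ positive even},\quad r,s\ge1,\quad p\ge0,\quad r+s>rp+\epsilon_\alpha\sum_{j>p}m_j.\tag{1}$$

If $m_{i+1}>0$, let $\varphi_im$ be the partition obtained by lowering by one the last part equal to $m_{i+1}$. Suppose $m_k>0$ and let $y=x^-_{\delta_1}$. For $I=\{i_1<\dots<i_\ell\}\subset\{0,\dots,k-1\}$ put
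$$\varphi_Im=\varphi_{i_1}\cdots\varphi_{i_\ell}m,\qquad y_I=y_{i_1}\cdots y_{i_\ell}.$$
Since $\varphi_i$ leaves the first $i$ parts unchanged,
$$\varphi_Im\ \text{ is a rearrangement of }\ m-\sum_{i\in I}e_{i+1},\tag{2}$$
where $e_1,\dots,e_k$ is the standard basis of $\mathbb Z^k$. Order the subsets of $\{0,\dots,k-1\}$ totally, as in [Ku]: $J\prec I$ if $|J|<|I|$, or if $|J|=|I|$ and $\sum_{j\in J}2^j>\sum_{i\in I}2^i$.

### 1.2. The theorem

**Theorem** (Kus [Ku]).

**(A)** *For $\mathfrak a=\mathfrak g$ and for $\mathfrak a=\mathfrak g_0$, there is an isomorphism of graded $\mathfrak a[t]$-modules*
$$W_{\mathfrak a}(|m|\delta_1)/K_{\mathfrak a}(m)\cong\operatorname{Fus}_{\mathfrak a}(m).$$
*In particular, the fusion product does not depend on $z_1,\dots,z_k$.*

**(B)** *Let $m_k>0$ and let $v$ be the generator of $W_{\mathfrak g}(|m|\delta_1)/K_{\mathfrak g}(m)$. The $\mathfrak g_0[t]$-submodules*
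$$G_{\preceq I}=\sum_{J\preceq I}U(\mathfrak g_0[t])\,y_Jv,\qquad I\subset\{0,\dots,k-1\},$$
*form an exhaustive filtration of this module. With $G_{\prec I}$ defined likewise,*
$$G_{\preceq I}/G_{\prec I}\cong\operatorname{Fus}_{\mathfrak g_0}(\varphi_Im).$$
*The class of $y_Iv$ corresponds to the cyclic vector, so the grading is shifted by $\sum_{i\in I}i$.*

Part (A) for $\mathfrak g$ and part (B) form the main theorem of [Ku], Theorem 3 there. Part (A) for $\mathfrak g_0$ is its Theorem 2, in the form of the corollary that follows it.

### 1.3. Previous results

For $\mathfrak{sl}_2$, the presentation is due to B. Feigin and E. Feigin [FF] and, in the form above, to Chari and Venkatesh [CV]. Feigin and Makedonskyi [FM] treated local Weyl modules of $\mathfrak{osp}(1,2)$, which is the case $n=1$, $m=(1^k)$. They already used a filtration by odd monomials. Later, Naoi [N] gave presentations for fusion products of Kirillov–Reshetikhin modules over simple Lie algebras, and Brito, Calixto and Macedo [BCM] studied the analogous questions for $\mathfrak{sl}(1|2)$.

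The only proof of the full theorem that I know is Kus's. It has two stages.

1. The case of $\mathfrak g_0$ is deduced from the $\mathfrak{sl}_2$ theory of [CV] and from two further theorems. These are the presentation of PBW-graded symplectic modules [FFL] and the presentation of fusion products over abelian Lie algebras [FJKLM].
2. A separate induction with several cases [Ku, §4.5] moves the truncated elements ${}_px^-_\alpha(r,s)$ past odd root vectors. This gives (B), from which (A) for $\mathfrak g$ follows.

### 1.4. What is new

The contribution is the proof. Lemma 1 below, proved in a few lines, does the work of both the imported dimension bound in the first stage and the induction in the second. Part (A) is proved for $\mathfrak g$ and $\mathfrak g_0$ at once, without the flag. Part (B) follows by applying Lemma 1 once for each odd factor. The outside inputs are textbook facts: the PBW theorem, Maschke's theorem, basic $\mathfrak{sl}_2$ theory, and the irreducibility of $\operatorname{Sym}^d\mathbb C^{2n}$ under $\mathfrak{sp}_{2n}$.

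Several ideas are borrowed, though each is proved here in the form needed.

- Section 2 adapts the recursion and the point-orbit method that Garsia and Procesi [GP] applied to Tanisaki's ideals [T]. Kus's operators $\varphi_i$ are the operators of that recursion. Complete symmetric generators for such ideals appear in [BO].
- Kedem [Ke] linked type $A$ fusion products to Garsia–Procesi rings by Schur–Weyl duality; see also [FrM, KM]. There the symmetric group permutes copies of the vector representation. Here it permutes the factors of a PBW monomial, which makes the method apply to $\mathfrak{sp}_{2n}$ and $\mathfrak{osp}(1,2n)$.
- Passing to the PBW filtration and deriving relations from the root $2\delta_1$ is done in [Ku, §6]. The passage from truncated to untruncated relations is in [CV, §2].

## 2. Polynomials

Put
$$\nu_m(r)=\sum_j\min(r,m_j),\qquad P_N=\mathbb C[t_1,\dots,t_N].$$
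For a nonempty $A\subset\{1,\dots,N\}$ and $s\ge0$, let $h_s(A)$ be the sum of all monomials of degree $s$ in the variables $t_a$, $a\in A$. Let $R_N(m)\subset P_N$ be the linear span of the products
$$g\,h_s(A),\qquad|A|+s>\nu_m(|A|),\qquad g\text{ a monomial in the }t_a\text{ with }a\notin A.$$
This subspace is graded and stable under the symmetric group $\mathfrak S_N$.

**Lemma 1.** *If $N\ge1$ and $m_{i+1}>0$, then*
$$t_N^i\,R_{N-1}(\varphi_im)\subset R_N(m)+t_N^{i+1}P_N.$$

*Proof.* Let $g\,h_s(A)$ be a spanning element of $R_{N-1}(\varphi_im)$, and put $r=|A|$. If $r+s>\nu_m(r)$, then $t_N^ig\,h_s(A)\in R_N(m)$ by definition.

Otherwise $\nu_{\varphi_im}(r)<r+s\le\nu_m(r)$. This forces $m_{i+1}\le r$ and $r+s=\nu_m(r)$. At most $i$ parts of $m$ exceed $r$, so $\nu_m(r+1)\le r+s+i$. Hence $R_N(m)$ contains
$$g\,h_{s+i}(A\cup\{N\})=\sum_{a=0}^{s+i}t_N^a\,g\,h_{s+i-a}(A).$$
The terms with $a<i$ lie in $R_N(m)$, and those with $a>i$ lie in $t_N^{i+1}P_N$. The remaining term is $t_N^ig\,h_s(A)$. ∎

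For $d\in\mathbb Z_{\ge0}^k$, let $X_N(d)\subset\{z_1,\dots,z_k\}^N$ be the set of tuples in which each $z_j$ occurs at most $d_j$ times.

**Lemma 2.** *If $r\ge1$, $s\ge0$ and $r+s>|d|$, then some polynomial of the form $h_s(\{1,\dots,r\})+(\text{terms of lower degree})$ vanishes on $X_r(d)$.*

*Proof.* Take the coefficient of $u^s$ in
$$\prod_{j=1}^k(1-z_ju)^{d_j}\Big/\prod_{a=1}^r(1-t_au).$$
At a point of $X_r(d)$ the denominator cancels, leaving a polynomial in $u$ of degree at most $|d|-r<s$. ∎

**Proposition 3.** *As an $\mathfrak S_N$-module, $P_N/R_N(m)$ is isomorphic to the space $\mathbb C[X_N(m)]$ of functions on $X_N(m)$.*

*Proof.* We first show by induction on $N$ that $\dim P_N/R_N(m)\le|X_N(m)|$. For $N=0$ both sides are $1$. Let $N\ge1$, and let $k'=\nu_m(1)$ be the number of nonzero parts of $m$. Taking $A=\{N\}$ shows that $t_N^{k'}P_N\subset R_N(m)$. Filter $P_N/R_N(m)$ by the images of the spaces $t_N^iP_N$. By Lemma 1, the $i$-th layer is a quotient of $P_{N-1}/R_{N-1}(\varphi_im)$ for $i<k'$. Therefore
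$$\dim P_N/R_N(m)\le\sum_{i=0}^{k'-1}|X_{N-1}(\varphi_im)|=|X_N(m)|,$$
where the equality sorts tuples by their last entry.

Now choose a graded $\mathfrak S_N$-stable complement $C$ to $R_N(m)$ in $P_N$. By Lemma 2 with $d_j=\min(|A|,m_j)$, each spanning element $g\,h_s(A)$ agrees on $X_N(m)$ with a polynomial of lower degree. By induction on the degree, every polynomial agrees on $X_N(m)$ with an element of $C$. So the restriction map $C\to\mathbb C[X_N(m)]$ is onto. It is equivariant, and the dimension bound makes it bijective. ∎

## 3. Two surjections

Put $f=x^-_{2\delta_1}$ and $H=(2\delta_1)^\vee$. The eigenspaces of $\operatorname{ad}H$ give a grading
$$\mathfrak a=\mathfrak a(-2)\oplus\mathfrak a(-1)\oplus\mathfrak p,\qquad\mathfrak p=\mathfrak a(0)\oplus\mathfrak a(1)\oplus\mathfrak a(2).$$
Here $\mathfrak a(-2)=\mathbb Cf$. The space $\mathfrak a(-1)$ is spanned by the $2n-2$ even vectors $x^-_{\delta_1\pm\delta_j}$, together with $y$ if $\mathfrak a=\mathfrak g$. By $\mathfrak{sl}_2$ theory,
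$$[\mathfrak a(1),f]=\mathfrak a(-1).\tag{3}$$
Write $\mathfrak p=\mathbb CH\oplus\mathfrak q$, where $\mathfrak q$ is spanned by $\ker\delta_1\subset\mathfrak h$ and the root vectors in $\mathfrak p$.

Let $M_{\mathfrak a}(m)$ be the graded $\mathfrak a[t]$-module generated by an even vector $v$ of degree $0$ with relations
$$\mathfrak q[t]v=0,\qquad H_0v=|m|v,\qquad H_iv=0\quad(i>0),\tag{M1}$$
$$f(r,s)v=0\qquad(r\ge1,\ s\ge0,\ r+s>\nu_m(r)).\tag{M2}$$

**Lemma 4.** *There are surjections of graded modules, sending generator to generator,*
$$M_{\mathfrak a}(m)\twoheadrightarrow W_{\mathfrak a}(|m|\delta_1)/K_{\mathfrak a}(m)\twoheadrightarrow\operatorname{Fus}_{\mathfrak a}(m).$$

*Proof. The first map.* We check (M1) and (M2) for the generator $w$ of the middle module.

For (M1), it remains only to see that $x^-_\beta\otimes\mathbb C[t]$ kills $w$ when $\beta$ is a positive root with $\beta(H)=0$. For even $\beta$, the equation $x^-_\beta w=0$ is a defining relation. For odd $\beta$ it then follows, because $x^-_\beta$ is proportional to $[x^+_\beta,x^-_{2\beta}]$. Bracketing with $\mathfrak h[t]$ gives the higher powers of $t$.

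For (M2), fix $r$. Let $p$ be the number of parts of $m$ exceeding $r$, and put $L=\sum_{j>p}m_j$, so that $\nu_m(r)=rp+L$. Consider the commuting series
$$\phi=\sum_{0\le i<p}f_iu^{i+1},\qquad\psi=\sum_{i\ge p}f_iu^{i+1}.$$
For $b\ge1$, the coefficient of $u^{b+s}$ in $\psi^bw$ is $b!\,{}_pf(b,s)w$. It vanishes when $b+s>bp+L$. For $s\ge1$ this is (1). For $s=0$ it is trivial if $p>0$, and follows from $f^{|m|+1}w=0$ if $p=0$.

Thus $\psi^bw$ has degree at most $bp+L$ in $u$ for every $b\ge0$, while $\phi$ has degree at most $p$. By the binomial theorem, $(\phi+\psi)^rw$ has degree at most $rp+L$. This is (M2).

*The second map.* The vector $v_\otimes$ has weight $|m|\delta_1$, is killed by $\mathfrak n^+[t]$, and is an eigenvector of $\mathfrak h[t]$. So its class satisfies the first three Weyl relations.

Fix a positive even root $\alpha$, and put $x=x^-_\alpha$ and $\epsilon=\epsilon_\alpha$. For $g=\sum c_{\mathbf i}\,t_1^{i_1}\cdots t_r^{i_r}\in P_r$ we have
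$$\sum c_{\mathbf i}\,x_{i_1}\cdots x_{i_r}v_\otimes=\sum_{j_1,\dots,j_r}g(z_{j_1},\dots,z_{j_r})\,x^{[j_1]}\cdots x^{[j_r]}v_\otimes.\tag{4}$$
Since $(x^{[j]})^{\epsilon m_j+1}v_\otimes=0$, this is zero whenever $g$ vanishes on $X_r(\epsilon m)$. For $r=\epsilon|m|+1$ that set is empty, and $g=1$ gives the last Weyl relation.

Now let $r,s,p$ be as in (1). We may assume $s\ge rp$, since otherwise ${}_px(r,s)=0$. Put $d_j=0$ for $j\le p$ and $d_j=\epsilon m_j$ for $j>p$. Let $g_0$ be the polynomial of degree $s-rp$ that Lemma 2 provides for $X_r(d)$. Then
$$g=g_0\prod_{a=1}^r\prod_{j=1}^p(t_a-z_j)$$
vanishes on $X_r(\epsilon m)$, where we set $z_j=0$ for $j>k$. Its top-degree part is $(t_1\cdots t_r)^p\,h_{s-rp}(\{1,\dots,r\})$. So (4) writes $r!\,{}_px(r,s)v_\otimes$ as a sum of terms of $t$-degree less than $s$. Hence ${}_px(r,s)$ kills the generator of the fusion product. ∎

## 4. Proof of part (A)

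Let $F_N\subset M_{\mathfrak a}(m)$ be the span of all products of at most $N$ elements of $\mathfrak a[t]$ applied to $v$, and let $F_{-1}=0$. Define a surjective linear map
$$\pi_N:\mathfrak a^{\otimes N}\otimes P_N\to F_N/F_{N-1},\qquad(x^1\otimes\dots\otimes x^N)\otimes t_1^{i_1}\cdots t_N^{i_N}\mapsto x^1_{i_1}\cdots x^N_{i_N}v.$$
Put $E=\mathfrak a/\mathfrak p\cong\mathbb Cf\oplus\mathfrak a(-1)$.

**Lemma 5.** *The map $\pi_N$ factors through the space of coinvariants $\big(E^{\otimes N}\otimes(P_N/R_N(m))\big)_{\mathfrak S_N}$.*

*Proof.* Elements of $\mathfrak a[t]$ supercommute modulo shorter products, so $\pi_N$ is invariant under the diagonal action of $\mathfrak S_N$. A factor from $\mathfrak p[t]$ can therefore be moved next to $v$, and $\mathfrak p[t]v\subset\mathbb Cv$. So $\pi_N$ factors through $E^{\otimes N}\otimes P_N$.

It remains to show that $\pi_N$ kills $E^{\otimes N}\otimes g\,h_s(A)$ when $r=|A|$ satisfies $r+s>\nu_m(r)$. Move the factors indexed by $A$ next to $v$. It is then enough to show that the map
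$$\sigma:\operatorname{Sym}^rE\to F_r/F_{r-1},\qquad\sigma(\xi)=\pi_r\big(\xi\otimes h_s(\{1,\dots,r\})\big)$$
is zero. This map is well defined because $h_s$ is symmetric.

By (M2), $\sigma(f^r)=0$. Every $b\in\mathfrak a(1)$ kills $v$, so it preserves each $F_N$ and commutes with $\sigma$. Thus $\ker\sigma$ is stable under $\mathfrak a(1)$. Since $[b,\mathfrak a(-1)]\subset\mathfrak p$, the element $b$ acts on $\operatorname{Sym}E$ as the derivation $[b,f]\,\partial/\partial f$. By (3), these derivations produce every monomial of degree $r$ from $f^r$. Hence $\sigma=0$. ∎

The $\mathfrak S_N$-orbits on $X_N(m)$ are indexed by the tuples $c$ with $0\le c_j\le m_j$ and $|c|=N$. The orbit $c$ has stabilizer $\prod_j\mathfrak S_{c_j}$, so it contributes $\bigotimes_j\operatorname{Sym}^{c_j}E$ to $(E^{\otimes N}\otimes\mathbb C[X_N(m)])_{\mathfrak S_N}$. Summing over $N$, Proposition 3 and Lemma 5 give
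$$\dim M_{\mathfrak a}(m)\le\prod_{j=1}^k\sum_{c=0}^{m_j}\dim\operatorname{Sym}^cE=\prod_{j=1}^k\dim\operatorname{Sym}^{m_j}(\mathbb C\oplus E).\tag{5}$$

As a superspace, $\mathbb C\oplus E$ is $\mathbb C^{2n}$ if $\mathfrak a=\mathfrak g_0$ and $\mathbb C^{2n|1}$ if $\mathfrak a=\mathfrak g$. On the other hand, with $\operatorname{Sym}^{-1}=0$,
$$V_{\mathfrak g_0}(d\delta_1)=\operatorname{Sym}^d\mathbb C^{2n},\qquad V_{\mathfrak g}(d\delta_1)=\operatorname{Sym}^d\mathbb C^{2n|1}=\operatorname{Sym}^d\mathbb C^{2n}\oplus\operatorname{Sym}^{d-1}\mathbb C^{2n}.\tag{6}$$
The first formula is classical. In the second, $\mathbb C^{2n|1}$ is the natural $\mathfrak g$-module with its symplectic part declared even. The case $d=0$ is trivial. For $d>0$, the module $\operatorname{Sym}^d\mathbb C^{2n|1}$ has a highest weight vector of weight $d\delta_1$, so $V_{\mathfrak g}(d\delta_1)$ is a subquotient of it. Both parities occur in this subquotient, since otherwise all odd elements, and hence $H$, would act by zero. The even and odd summands in (6) are irreducible over $\mathfrak g_0$, so the subquotient is the whole module.

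The right side of (5) is therefore $\dim\operatorname{Fus}_{\mathfrak a}(m)$. So both maps in Lemma 4 are isomorphisms, which proves (A). ∎

## 5. Proof of part (B)

Let $m_k>0$. By Section 4 we may work in $M=M_{\mathfrak g}(m)$.

For $j\ge k$, relation (M2) gives $f_jv=0$, and then (3) gives $y_jv=0$. By the PBW theorem, $F_N$ is therefore spanned by the vectors
$$x^1_{a_1}\cdots x^b_{a_b}\,y_Jv,\qquad J\subset\{0,\dots,k-1\},\quad b+|J|\le N,\tag{7}$$
where $x^1,\dots,x^b$ are even root vectors in $\mathfrak g(-2)\oplus\mathfrak g(-1)$. In particular, the filtration in (B) is exhaustive.

Fix $I=\{i_1<\dots<i_\ell\}$ and put $G=G_{\prec I}$. Say that a vector has *depth* $D$ if $H$ acts on it by $|m|-D$. Call $(j_1,\dots,j_\ell)\in\mathbb Z_{\ge0}^\ell$ *high* if $\sum_a2^{j_a}>\sum_a2^{i_a}$. We use two criteria for membership in $G$.

**(a)** *A vector of depth $D$ in $F_N$ lies in $G$ if $\min(D,2N-D)<\ell$.*

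Indeed, a vector (7) of depth $D$ satisfies $|J|\le D\le2b+|J|\le2N-|J|$, so $|J|<\ell$.

**(b)** *If $(j_1,\dots,j_\ell)$ is high, then $y_{j_1}\cdots y_{j_\ell}v\in G$.*

Indeed, $y_iy_j+y_jy_i\in\mathbb Cf_{i+j}$, and $f$ commutes with $y$. So reordering the factors changes the vector only by a sign and by elements of $\sum_{|J|<\ell}U(\mathfrak g_0[t])y_Jv\subset G$. Modulo $G$, the vector is thus zero if an index is repeated or is at least $k$. Otherwise it is $\pm y_Jv$ with $J\prec I$.

We now show that the class of $y_Iv$ in $M/G$ satisfies the defining relations of $M_{\mathfrak g_0}(\varphi_Im)$.

**The relations (M1).** The vector $y_Iv$ has $H$-eigenvalue $|m|-\ell=|\varphi_Im|$. For $i>0$, criterion (b) gives
$$H_iy_Iv=-\sum_ay_{i_1}\cdots y_{i_a+i}\cdots y_{i_\ell}v\in G.$$
If $x\in\mathfrak g_0(1)$ or $x\in\mathfrak g_0(2)$, then $x_iy_Iv$ has depth less than $\ell$, so it lies in $G$ by (a). Finally, let $x\in\mathfrak q\cap\mathfrak g_0(0)$. Then $[x,y]=0$ by weight considerations, since the odd part of $\mathfrak g(-1)$ is $\mathbb Cy$. Hence $x_iy_Iv=y_Ix_iv=0$.

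**The relations (M2).** Let $r+s>\nu_{\varphi_Im}(r)$ and put $N=r+\ell$. Let $B\subset P_N$ be the ideal spanned by the monomials whose last $\ell$ exponents form a high tuple. For $0\le a\le\ell$ put
$$m^{(a)}=\varphi_{i_{a+1}}\cdots\varphi_{i_\ell}m,\qquad\tau_a=t_{r+a+1}^{i_{a+1}}\cdots t_{r+\ell}^{i_\ell}.$$
Thus $m^{(0)}=\varphi_Im$, $m^{(\ell)}=m$ and $\tau_\ell=1$. For $a\ge1$ we have $t_{r+a}^{i_a+1}\tau_a\in B$, because $2^{i_a+1}>2^{i_1}+\dots+2^{i_a}$. So Lemma 1, multiplied by $\tau_a$, gives
$$\tau_{a-1}R_{r+a-1}(m^{(a-1)})\subset\tau_aR_{r+a}(m^{(a)})+B\qquad(1\le a\le\ell).$$
Since $h_s(\{1,\dots,r\})\in R_r(m^{(0)})$, these inclusions combine to give
$$\tau_0\,h_s(\{1,\dots,r\})\in R_N(m)+B.$$

Apply $\pi_N(f^{\otimes r}\otimes y^{\otimes\ell}\otimes{-})$, which kills $R_N(m)$ by Lemma 5. We obtain
$$r!\,f(r,s)\,y_Iv=v'+v'',$$
where $v'$ is a linear combination of vectors $f_{c_1}\cdots f_{c_r}y_{j_1}\cdots y_{j_\ell}v$ with $(j_1,\dots,j_\ell)$ high, and $v''\in F_{N-1}$. By (b), $v'\in G$. The left side and $v'$ have depth $2r+\ell$, so $v''$ does too. Since $2(N-1)-(2r+\ell)=\ell-2$, criterion (a) gives $v''\in G$. Hence $f(r,s)y_Iv\in G$.

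**Conclusion.** By Section 4 for $\mathfrak g_0$, we now have surjections
$$\operatorname{Fus}_{\mathfrak g_0}(\varphi_Im)\cong M_{\mathfrak g_0}(\varphi_Im)\twoheadrightarrow G_{\preceq I}/G_{\prec I}\tag{8}$$
that send the cyclic vector to the class of $y_Iv$. By (2), (6) and part (A),
$$\sum_I\dim\operatorname{Fus}_{\mathfrak g_0}(\varphi_Im)=\prod_{j=1}^k\big(\dim\operatorname{Sym}^{m_j}\mathbb C^{2n}+\dim\operatorname{Sym}^{m_j-1}\mathbb C^{2n}\big)=\dim M.$$
The dimensions of the targets in (8) also add up to $\dim M$. So every map (8) is an isomorphism, which proves (B). ∎

## References

[BCM] M. Brito, L. Calixto, T. Macedo, *Local Weyl modules and fusion products for the current superalgebra $\mathfrak{sl}(1|2)[t]$*, arXiv:1912.07710.

[BO] J. Brundan, V. Ostrik, *Cohomology of Spaltenstein varieties*, Transform. Groups 16 (2011).

[CV] V. Chari, R. Venkatesh, *Demazure modules, fusion products and Q-systems*, arXiv:1305.2523.

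[FF] B. Feigin, E. Feigin, *Q-characters of the tensor products in $\mathfrak{sl}_2$-case*, Mosc. Math. J. 2 (2002), 567–588.

[FFL] E. Feigin, G. Fourier, P. Littelmann, *PBW filtration and bases for symplectic Lie algebras*, Int. Math. Res. Not. (2011), no. 24, 5760–5784.

[FJKLM] B. Feigin, M. Jimbo, R. Kedem, S. Loktev, T. Miwa, *Spaces of coinvariants and fusion product II*, J. Algebra 279 (2004), 147–179.

[FL] B. Feigin, S. Loktev, *On generalized Kostka polynomials and the quantum Verlinde rule*, Amer. Math. Soc. Transl. Ser. 2, 194 (1999), 61–79.

[FM] E. Feigin, I. Makedonskyi, *Weyl modules for $\mathfrak{osp}(1,2)$ and nonsymmetric Macdonald polynomials*, arXiv:1507.01362.

[FrM] M. Freitas, E. Mukhin, *The deformed Tanisaki–Garsia–Procesi modules*, arXiv:2402.17865.

[GP] A. M. Garsia, C. Procesi, *On certain graded $S_n$-modules and the $q$-Kostka polynomials*, Adv. Math. 94 (1992), 82–138.

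[Ke] R. Kedem, *Fusion products, cohomology of $GL_N$ flag manifolds and Kostka polynomials*, arXiv:math/0312478.

[KM] A. Khoroshkin, I. Makedonskyi, *On fusion product and $N!/k$-conjecture*, arXiv:2610.07461.

[Ku] D. Kus, *Representations of Lie superalgebras with fusion flags*, arXiv:1508.03957. Numbering and comparisons refer to the version of August 2015.

[N] K. Naoi, *Tensor products of Kirillov–Reshetikhin modules and fusion products*, arXiv:1604.02577.

[T] T. Tanisaki, *Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups*, Tôhoku Math. J. 34 (1982), 575–585.
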